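\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathfrak h}
\newcommand{\CC}{\mathcal C_1}
\newcommand{\vac}{\mathbf 1}
\newcommand{\tw}{\tilde\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pr}[1]{\langle #1\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}

\begin{document}

\begin{center}
{\Large\bf A short proof of modular invariance in orbifold theory}
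\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof, under the original hypotheses, of the theorem of Dong, Li and Mason on twisted trace functions of a vertex operator algebra: they converge, they form a basis of the space of 1-point functions on the torus, and their span is invariant under the modular group. The number of independent 1-point functions is bounded by applying Nakayama's lemma at $q=0$, so an arbitrary 1-point function never has to be expanded at the cusp. The necessary identities all come from one function on the torus. We also recover the count of twisted sectors and the rationality of conformal weights and central charge.
\end{abstract}

\noindent Table of Contents

1. Introduction

2. Vertex operator algebras and twisted modules

3. $F$-functions

4. The space of 1-point functions on the torus

5. An upper bound for the dimension

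6. Trace functions

7. The main theorems

8. Rationality of central charge and conformal weights

\section{Introduction}

Zhu's theorem \cite{Z} on the modular invariance of characters was extended to twisted modules by Dong, Li and Mason \cite{DLM2}. Their result has two parts:

(A) twisted trace functions converge and are 1-point functions on the torus, a class of functions which the modular group preserves;

(B) under a rationality hypothesis, there are no other 1-point functions.

\noindent Our purpose is to prove both by a short and elementary argument.

Let $V$ be a vertex operator algebra of central charge $c_V$. We do not assume that $V$ is simple, self-dual or non-negatively graded. It satisfies {\em Condition $C_2$} if the span $C_2(V)$ of the vectors $u(-2)v$ has finite codimension. Let $g,h$ be commuting automorphisms of finite order. One calls $V$ {\em $g$-rational} if its admissible $g$-twisted modules are completely reducible. A $g$-twisted module $M$ is {\em $h$-stable} if it carries an invertible operator $\phi$ with
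\begin{equation}\label{phi}
\phi\, Y_M(v,z)\,\phi^{-1}=Y_M(hv,z)\qquad(v\in V).
\end{equation}
We fix such a $\phi$, write $o(v)$ for the zero mode of $v$, and put
\begin{equation}\label{ZM}
Z_M(v,g,h,\tau)=\tr_M\, o(v)\,\phi\, q^{L(0)-c_V/24}.
\end{equation}
Here $\tau$ lies in the upper half-plane $\HH$ and $q^x$ means $e^{2\pi ix\tau}$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ in $\Gamma=SL(2,\Z)$ put $(g,h)\gamma=(g^ah^c,g^bh^d)$. Zhu's second grading $V=\bigoplus V_{[k]}$ is recalled in Section 2, and the space $\CC(g,h)$ of 1-point functions in Section 4.

\begin{mainthm}[Dong--Li--Mason]\label{main}
Let $V$ satisfy Condition $C_2$.

{\rm(i)} For every simple $h$-stable $g$-twisted module $M$ and every $v\in V$, the series \eqref{ZM} converges to a holomorphic function on $\HH$. The $Z_M$ belong to $\CC(g,h)$, and those of inequivalent modules are linearly independent.

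{\rm(ii)} If $V$ is $g$-rational, the $Z_M$ form a basis of $\CC(g,h)$.

{\rm(iii)} If $V$ is $g^ah^c$-rational, there are constants $\sigma_W$, independent of $k$, $v$ and $\tau$, such that
$$(c\tau+d)^{-k}Z_M(v,g,h,\gamma\tau)=\sum_W\sigma_W\,Z_W(v,(g,h)\gamma,\tau)\qquad(v\in V_{[k]}),$$
where $W$ runs over the simple $g^bh^d$-stable $g^ah^c$-twisted modules.

In particular, let $G$ be a finite group of automorphisms such that $V$ is $g$-rational for all $g\in G$, and fix $v\in V_{[k]}$. Then the functions $Z_M(v,g,h,\tau)$, for all commuting $g,h\in G$ and all $M$, span a finite-dimensional $\Gamma$-module for the action of weight $k$.
\end{mainthm}

This contains Theorems 3 and 10.1 of \cite{DLM2}; we follow the numbering of the arXiv version. Part (ii) will come from the following inequality, in which $A_g(V)$ is the twisted Zhu algebra and no rationality is assumed.

\begin{mainthm}\label{bound}
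If $V$ satisfies Condition $C_2$, then $A_g(V)$ is finite-dimensional and
$$\dim\CC(g,h)\le\dim\, A_g(V)\big/\operatorname{span}\{x*y-y*h(x)\mid x,y\in A_g(V)\}.$$
\end{mainthm}

If $V$ is $g$-rational, the right side is at most the number of simple $h$-stable $g$-twisted modules. Part (i) supplies that many independent 1-point functions, and (B) follows by counting.

Let us compare this with earlier proofs. In \cite{Z} and \cite{DLM2} one starts from an arbitrary 1-point function, derives differential equations of higher order, and expands the function in powers of $q$ and $\log q$. The leading coefficient is identified with a trace and subtracted, the process is repeated, and finally the logarithms are excluded. The extensions in \cite{DZ}, \cite{E} and \cite{AEL} use variants of this plan. All of these steps are replaced here by the half-page proof of Proposition \ref{nak}. For (A) we need no 2-point functions and no rings of modular forms: the transformation laws reduce to one use of Liouville's theorem, and the trace identities to one cancellation.

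A geometric proof of Zhu's theorem was given recently by Gao and Liu \cite{GL}, for simple $V$ of CFT type; they raise the twisted case as an expected extension. Their proof is also a dimension count, and they obtain convergence from a first-order system, as we do. However, their count rests on the factorization and local freeness theorems for conformal blocks \cite{DGT}. We use neither. Only an inequality is needed, and it is the easy one, namely semicontinuity at a nodal curve. That principle is familiar from \cite{TUY}.

Several other ingredients are borrowed. The observation that the relations on the torus specialize at $q=0$ to commutators in the Zhu algebra is Zhu's, and we write it in the notation of products against functions used by van Ekeren and Heluani \cite{EH}. Our function $F$ is Kronecker's, the twisted Weierstrass function of \cite{DLM2} and \cite{MTZ}. The reduction by Condition $C_2$, the use of cyclicity of the trace, the independence argument and the count of twisted traces on a semisimple algebra all come from \cite{Z} and \cite{DLM2}, and are proved again below. For $g=h=1$, and under additional hypotheses, the inequality of Theorem \ref{bound} was obtained by Arike and Nagatomo \cite{AN}. They deduce it from Miyamoto's theorem \cite{M} that pseudo-traces span the 1-point functions. The point of the present paper is that the inequality can be proved first, directly, and then gives the spanning theorem.

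Section 2 states the results that we quote, which are Zhu's change of coordinate and the basic properties of $A_g(V)$ from \cite{DLM1}. No result of \cite{DLM2} is used. Sections 3 and 4 set up the action of $\Gamma$, Section 5 proves Theorem \ref{bound}, and Section 6 proves Theorem \ref{main}(i). In Section 7 we finish the proof and count twisted sectors. Section 8 is a supplement on conformal weights. We do not revisit the examples and the applications to Moonshine in \cite{DLM2}.

\section{Vertex operator algebras and twisted modules}

For homogeneous $u\in V$ set
$$Y[u,z]=Y(u,e^z-1)e^{z\wt u}=\sum_{n\in\Z} u[n]z^{-n-1},\qquad \tw=\omega-\frac{c_V}{24}\vac .$$
By \cite[Theorem 4.2.1]{Z}, $(V,Y[\ ],\vac,\tw)$ is a vertex operator algebra. Its Virasoro operators are $L[n]=\tw[n+1]$ and its weight spaces are denoted $V_{[k]}$. Automorphisms of $V$ preserve this structure too. For $f\in\C((z))$ define
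\begin{equation}\label{fprod}
u\pr{f}v=\Res_zf(z)Y[u,z]v=\Res_x f(\log(1+x))(1+x)^{\wt u-1}Y(u,x)v .
\end{equation}
For given $u,v$ this involves only finitely many coefficients of $f$. We have $u\pr{z^n}v=u[n]v$, and integration by parts gives
\begin{equation}\label{parts}
u\pr{f'}v=-(L[-1]u)\pr{f}v .
\end{equation}

Let $g$ have order $T$, and let $gu=e^{-2\pi is}u$ with $0<s\le1$. We use the convention of \cite{DLM2}, which differs from that of \cite{DLM1} by $g\leftrightarrow g^{-1}$. Thus on a $g$-twisted module the modes $u(m)$ vanish unless $m\in s+\Z$, and the Jacobi identity reads
\begin{multline*}
\sum_{i\ge0}\binom mi(u(l+i)v)(m+k-i)\\
=\sum_{i\ge0}(-1)^i\binom li\Big(u(m+l-i)v(k+i)-(-1)^lv(k+l-i)u(m+i)\Big)
\end{multline*}
for $l\in\Z$, $m\in s+\Z$, $k\in\frac1T\Z$. Put $u_n=u(\wt u-1+n)$, extended linearly in $u$. This operator lowers weights by $n$, and $o(u)=u_0$. Take $(l,m,k)$ to be $(0,\wt u-1+n,\wt v-1-n)$ and then $(-1,\wt u-1+s,\wt v-s)$. By \eqref{fprod} we get
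\begin{align}
o\big(u\pr{e^{nz}}v\big)&=u_nv_{-n}-v_{-n}u_n,\label{comm}\\
o\Big(u\Big\langle\frac{e^{sz}}{e^z-1}\Big\rangle v\Big)&=\sum_{n<s}u_nv_{-n}+\sum_{n\ge s}v_{-n}u_n .\label{assoc}
\end{align}
Here, and in the sums of Sections 3 and 6 involving $s$, the index $n$ lies in $s+\Z$.

Unless called admissible, modules are ordinary: $L(0)$ is diagonalizable with finite-dimensional eigenspaces, and the weights in each coset of $\frac1T\Z$ are bounded below. A simple $g$-twisted module has the form
\begin{equation}\label{grading}
M=\bigoplus_{n\ge0}M_{\rho+n/T},\qquad M_\rho\ne0 .
\end{equation}
The number $\rho\in\C$ is its {\em conformal weight}, and $M(0)=M_\rho$ is its {\em top level}.

In the notation \eqref{fprod}, the twisted Zhu algebra is $A_g(V)=V/O_g(V)$, where $O_g(V)$ is spanned by
\begin{equation}\label{Og}
u\Big\langle\frac{e^{sz}}{e^z-1}\Big\rangle v\quad(s<1),\qquad
u\Big\langle\frac{e^{z}}{(e^z-1)^2}\Big\rangle v\quad(s=1).
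\end{equation}
The product is $u*v=u\pr{e^z/(e^z-1)}v$ if $s=1$, and $u*v=0$ if $s<1$.

\begin{thm}[\cite{DLM1}]\label{zhu}
{\rm(a)} $A_g(V)$ is a unital associative algebra, possibly zero. It is spanned by the images of the $g$-invariant vectors, and such vectors satisfy $u*v-v*u\equiv u[0]v$ modulo $O_g(V)$.

{\rm(b)} Taking the top level, with $v$ acting as $o(v)$, gives a bijection from the isomorphism classes of simple admissible $g$-twisted modules to those of simple $A_g(V)$-modules.

{\rm(c)} If $V$ is $g$-rational, then $A_g(V)$ is finite-dimensional and semisimple, and all simple admissible $g$-twisted modules are ordinary.

{\rm(d)} If $A_g(V)$ is nonzero and finite-dimensional, then $V$ has a simple ordinary $g$-twisted module.
\end{thm}

Part (d) is needed only for Corollary \ref{count}. An automorphism $h$ commuting with $g$ acts on the algebra $A_g(V)$, and twisting a module by $h$ twists its top level by $h$. So by (b), a simple module $M$ is $h$-stable exactly when $h$ fixes the isomorphism class of $M(0)$.

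\section{$F$-functions}

Let $\chi=(\mu,\la)$ be a pair of roots of unity, with $\mu=e^{2\pi is}$ and $0<s\le1$. Put $\chi\gamma=(\mu^a\la^c,\mu^b\la^d)$. Let $\ep=1$ if $\chi=(1,1)$ and $\ep=0$ otherwise. Define
\begin{equation}\label{F}
F_\chi(z,\tau)=\frac{e^{sz}}{e^z-1}-\sideset{}{'}\sum_{n<s}\frac{e^{nz}}{1-\la q^n}-\sum_{n\ge s}\frac{\la q^ne^{nz}}{1-\la q^n},
\end{equation}
where the prime omits $n=0$ when $\ep=1$. We write $F_\chi'$ for the derivative in $z$, and $P=F_{(1,1)}$.

Suppose $\mu^T=1$, and let $R$ be the ring of holomorphic functions of $t=q^{1/T}$ on the disc $|t|<1$. In both sums the coefficient of $e^{nz}$ lies in $q^{|n|}R$, and the sums converge locally uniformly in $(z,t)$ for $|q|<|e^z|<|q|^{-1}$. Hence the Laurent expansion of $F_\chi$ at $z=0$ lies in $z^{-1}+R[[z]]$.

\begin{lem}\label{ell}
The function $F_\chi$ extends meromorphically to all $z\in\C$. If $\gamma\in\Gamma$ and $j=c\tau+d$, then
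\begin{equation}\label{Fmod}
F_\chi(z/j,\gamma\tau)=jF_{\chi\gamma}(z,\tau)+\ep\Big(\frac{cz}{2\pi i}+\kappa\Big)
\end{equation}
with $\kappa$ independent of $z$.
\end{lem}

\begin{proof}
Expanding the first term of \eqref{F} as a geometric series gives
$$F_\chi=-\sideset{}{'}\sum_n\frac{e^{nz}}{1-\la q^n}\quad(|q|<|e^z|<1),\qquad
F_\chi=\ep-\sideset{}{'}\sum_n\frac{\la q^ne^{nz}}{1-\la q^n}\quad(1<|e^z|<|q|^{-1}).$$
Thus $F_\chi(z)=\ep+\la F_\chi(z+2\pi i\tau)$ on the second strip. This continues $F_\chi$ to $\C$, with poles only on $2\pi i(\Z\tau+\Z)$, and
$$F_\chi\big(z+2\pi i(m\tau+l)\big)=\la^{-m}\mu^lF_\chi(z)-\ep m\qquad(m,l\in\Z).$$
Let $D(z)=F_\chi(z/j,\gamma\tau)-jF_{\chi\gamma}(z,\tau)-\ep cz/2\pi i$. The last formula and $ad-bc=1$ give
$$D\big(z+2\pi i(c\tau+d)\big)=\mu D(z),\qquad D\big(z+2\pi i(a\tau+b)\big)=\la^{-1}D(z).$$
(For $\ep=1$ the two increments are $jc-cj=0$ and $-1+ja-c(a\tau+b)=0$.) The poles at $z=0$ cancel, so $D$ is entire and bounded. It is therefore constant, and it is zero unless $\mu=\la=1$.
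\end{proof}

\section{The space of 1-point functions on the torus}

Fix $g,h$, with $T$, $t$ and $R$ as above. Say that $u\in V$ has {\em type} $\chi=(\mu,\la)$ if $gu=\mu^{-1}u$ and $hu=\la^{-1}u$. Put $G_\chi=F_\chi$ for $\chi\ne(1,1)$, and $G_{(1,1)}=1$. Let $O(g,h)$ be the $R$-submodule of $R\otimes V$ generated by the elements
\begin{equation}\label{rel}
u\pr{G_\chi}v,\qquad u\pr{F'_\chi}v,
\end{equation}
for all $\chi$, all $u$ of type $\chi$ and all $v\in V$. Let $\partial=q\frac{d}{dq}=\frac1{2\pi i}\frac d{d\tau}$.

The space $\CC(g,h)$ of {\em 1-point functions} consists of the maps $S:V\times\HH\to\C$, linear in $v$ and holomorphic in $\tau$, whose $R$-linear extension satisfies

\smallskip
(C1) $S$ vanishes on $O(g,h)$;

(C2) $\partial S(v,\tau)=S(\tw\pr{P}v,\tau)$ for all $v\in V$.

\begin{rem}
This is the space defined in Section 5 of \cite{DLM2}. Indeed, expanding \eqref{F} in powers of $z$ gives
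$$F_\chi=-\sum_{k\ge0}Q_k(\mu,\la,\tau)z^{k-1}\quad(\ep=0),\qquad
P=\frac1z+\frac12-\sum_{k\ge1}E_{2k}(\tau)z^{2k-1},$$
where $Q_k$ and $E_{2k}$ are the $q$-series so named there. The relations (5.1)--(5.4) of that paper are, in order,
$$u[0]v,\quad -u\pr{P'}v-E_2\,u[0]v\quad(\ep=1);\qquad u=u\pr{F_\chi}\vac,\quad -u\pr{F_\chi}v\quad(\ep=0).$$
By \eqref{parts} these generate the same module as \eqref{rel}. Since $S(L[-1]v,\tau)=0$, condition (C2) says $\partial S(v)=S(L[-2]v)-\sum_{k\ge1}E_{2k}S(L[2k-2]v)$. This is their condition (C4) when $v$ has type $(1,1)$, and both sides vanish for the other types.
\end{rem}

\begin{prop}\label{mod}
Define $S|\gamma(v,\tau)=(c\tau+d)^{-k}S(v,\gamma\tau)$ for $v\in V_{[k]}$. Then $S\mapsto S|\gamma$ is an isomorphism from $\CC(g,h)$ to $\CC((g,h)\gamma)$.
\end{prop}

\begin{proof}
Let $j=c\tau+d$, $u\in V_{[l]}$ and $v\in V_{[k]}$. Since $u[n]v\in V_{[k+l-n-1]}$,
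$$S|\gamma\,(u\pr{f}v,\tau)=j^{-k-l}S\big(u\pr{jf(jz)}v,\gamma\tau\big).$$
If $u$ has type $\chi$ for $(g,h)$, it has type $\chi\gamma$ for $(g,h)\gamma$. By \eqref{Fmod},
$$jF_{\chi\gamma}(jz,\tau)=F_\chi(z,\gamma\tau)-\ep\Big(\frac{cjz}{2\pi i}+\kappa\Big).$$
This and its derivative show that $f\mapsto jf(jz)$ carries $G_{\chi\gamma}$ and $F'_{\chi\gamma}$ at $\tau$ into the span of $G_\chi$ and $F'_\chi$ at $\gamma\tau$. So $S|\gamma$ satisfies (C1). Next take $u=\tw$. As $\tw\pr{z}v=kv$ and $S$ kills $\tw\pr{1}v$, we find
$$S|\gamma\,(\tw\pr{P}v,\tau)=j^{-k-2}(\partial S)(v,\gamma\tau)-\frac{kc}{2\pi i}\,j^{-k-1}S(v,\gamma\tau)=\partial\big(j^{-k}S(v,\gamma\tau)\big),$$
which is (C2). The inverse map is given by $\gamma^{-1}$.
\end{proof}

\section{An upper bound for the dimension}

From now on $V$ satisfies Condition $C_2$. We will prove Theorem \ref{bound} by studying the $R$-module
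$$N=(R\otimes V)/O(g,h).$$
As $C_2(V)$ is graded, it contains $V_n$ for all $n$ greater than some $n_0$. Let $U$ be the finite-dimensional space $\bigoplus_{n\le n_0}V_n$.

\begin{lem}\label{fg}
The $R$-module $R\otimes V$ is generated by $U$ and the elements $u\pr{F'_\chi}v$ of \eqref{rel}. In particular $N$ is finitely generated.
\end{lem}

\begin{proof}
For $n>n_0$, the space $V_n$ is spanned by vectors $u(-2)v$ with $u,v$ homogeneous and $u$ of some type $\chi$. Since $F'_\chi\in-z^{-2}+R[[z]]$, formula \eqref{fprod} shows that $u(-2)v+u\pr{F'_\chi}v$ is an $R$-linear combination of the $u(i)v$ with $i\ge-1$. These have weight less than $n$, and the lemma follows by induction.
\end{proof}

The next proposition is the central step.

\begin{prop}\label{nak}
$\dim\CC(g,h)\le\dim N/tN$.
\end{prop}

\begin{proof}
Choose $e_1,\dots,e_m\in V$ whose images form a basis of $N/tN$. The finitely generated module $\bar N=N/\sum Re_i$ satisfies $t\bar N=\bar N$. By Nakayama's lemma it is annihilated by some $r\in1+tR$, so that
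\begin{equation}\label{rv}
rV\subset Re_1+\dots+Re_m+O(g,h).
\end{equation}
Pick $\tau_0\in\HH$ at which $r$ does not vanish. We claim that $S\mapsto(S(e_i,\tau_0))_{i}$ embeds $\CC(g,h)$ in $\C^m$.

Suppose that all $S(e_i,\tau_0)$ are zero. By \eqref{rv} and (C1), every function $S(x,\cdot)$ with $x\in R\otimes V$ vanishes at $\tau_0$. By (C2) and $\partial R\subset R$, this set of functions is closed under $\partial$. So each of them vanishes to infinite order at $\tau_0$, and $S=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
We have $N/tN=V/O_0$, where $O_0$ is spanned by the elements \eqref{rel} evaluated at $t=0$. At $t=0$, only a term with $n=0$ can survive in the sums of \eqref{F}. Hence
$$F_\chi=\frac{e^{sz}}{e^z-1}\quad(\mu\ne1),\qquad F'_\chi=-\frac{e^z}{(e^z-1)^2}\quad(\mu=1),$$
$$F_\chi=\frac{e^z}{e^z-1}-\frac1{1-\la}\quad(\mu=1,\ \la\ne1).$$
The first line and \eqref{Og} give $O_g(V)\subset O_0$. Now let $u$ have type $(1,\la)$ and let $gv=v$. Then $O_0$ contains $(1-\la)u*v-u[0]v$: for $\la\ne1$ by the second line, and for $\la=1$ because $G_{(1,1)}=1$. By Theorem \ref{zhu}(a) this element equals
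$$v*u-\la\,u*v=-\la\,\big(u*v-v*h(u)\big)$$
in $A_g(V)$. So $N/tN$ is a quotient of the space on the right in Theorem \ref{bound}, and Proposition \ref{nak} gives the inequality.

Finally, the first line and \eqref{parts} show that each $u\pr{F'_\chi}v$ lies in $O_g(V)$ at $t=0$. Thus Lemma \ref{fg} gives $V=U+O_g(V)$, and $A_g(V)$ is finite-dimensional.
\end{proof}

\section{Trace functions}

Let $M$ be an $h$-stable $g$-twisted module of the form \eqref{grading}, not necessarily simple. The operator $\phi$ preserves weights, since $h\omega=\omega$. Put $\alpha=\rho-c_V/24$. For a weight-preserving operator $X$ define the formal series
$$\Tr X=\tr_MX\phi\, q^{L(0)-c_V/24}\in q^\alpha\C[[t]].$$
Write $Z(v)=\Tr o(v)$, and extend $Z$ to $R\otimes V$ by means of Taylor series at $t=0$. We will prove

\begin{thm}\label{trace}
Every $Z(v)$ converges on $\HH$, and $Z\in\CC(g,h)$.
\end{thm}

One formal identity suffices.

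\begin{lem}\label{ident}
If $u$ has type $\chi$, then $Z(u\pr{F_\chi}v)=\ep\Tr o(u)o(v)$. If $\ep=1$, then also $Z(u[0]v)=0$.
\end{lem}

\begin{proof}
Put $p_n=\Tr u_nv_{-n}$. By \eqref{phi} we have $u_n\phi\, q^{L(0)}=\la q^n\phi\, q^{L(0)}u_n$. Cyclicity of the trace, for maps between the finite-dimensional weight spaces, gives $\Tr v_{-n}u_n=\la q^np_n$. So \eqref{comm} and \eqref{assoc} become
$$Z(u\pr{e^{nz}}v)=(1-\la q^n)p_n,\qquad
Z\Big(u\Big\langle\frac{e^{sz}}{e^z-1}\Big\rangle v\Big)=\sum_{n<s}p_n+\sum_{n\ge s}\la q^np_n .$$
These sums converge $t$-adically, because \eqref{assoc} is a finite sum on each weight space. The sums in \eqref{F} also converge $t$-adically, so we may substitute term by term. Everything cancels except $p_0$ in the case $\ep=1$. The second assertion is the first displayed formula with $n=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}]
Lemma \ref{ident} shows that $Z$ kills $u\pr{G_\chi}v$. We have $o(\tw)=L(0)-c_V/24$, so \eqref{comm} gives $o(L[-1]u)=[o(\tw),o(u)]=0$. By \eqref{parts} and the lemma, $Z$ therefore kills $u\pr{F'_\chi}v$. Taking $u=\tw$ in the lemma gives $Z(\tw\pr{P}v)=\partial Z(v)$. Thus (C1) and (C2) hold formally, and only convergence remains.

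Let $y=q^\alpha\sum_{n\ge0}y_nt^n$ be the column vector of the values of $Z$ on a basis of $U$. By Lemma \ref{fg}, $Z(x)$ is an $R$-linear combination of the entries of $y$ for every $x\in R\otimes V$. In particular $\partial y=By$ for a matrix $B=\sum B_kt^k$ over $R$; that is,
$$(\alpha+n/T-B_0)\,y_n=\sum_{k=1}^nB_k\,y_{n-k}.$$
Fix $0<\delta<1$ and let $K=\sum_{k\ge1}\|B_k\|\delta^k<\infty$. For large $n$ the matrix on the left is invertible and $K\|(\alpha+n/T-B_0)^{-1}\|\le1$. For such $n$,
$$\|y_n\|\delta^n\le\max_{k<n}\|y_k\|\delta^k .$$
So $\|y_n\|\delta^n$ is bounded. As $\delta$ is arbitrary, $\sum y_nt^n$ converges for $|t|<1$, and every $Z(v)$ converges on $\HH$.
\end{proof}

\begin{prop}\label{indep}
The trace functions of inequivalent simple $h$-stable $g$-twisted modules are linearly independent.
\end{prop}

\begin{proof}
Suppose that $\sum_{i=1}^m\beta_iZ_{M^i}=0$ with all $\beta_i\ne0$. Number the modules so that the conformal weight $\rho_1$ of $M^1$ has the least real part. The top levels are inequivalent finite-dimensional simple $A_g(V)$-modules. By the density theorem, there is $v\in V$ such that $o(v)$ acts as $\phi^{-1}$ on $M^1(0)$ and as zero on the other top levels. Evaluate the relation at $v$, divide by $q^{\rho_1-c_V/24}$, and let $\tau\to i\infty$ along the imaginary axis. The result is $\beta_1\dim M^1(0)=0$, which is false.
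\end{proof}

\section{The main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is Theorem \ref{trace} together with Proposition \ref{indep}.

For (ii), Theorem \ref{zhu} gives $A_g(V)=\bigoplus_M\End M(0)$, summed over the simple $g$-twisted modules. The automorphism $h$ permutes these blocks, and fixes exactly those for which $M$ is $h$-stable. Let $m$ be the number of fixed blocks, and consider a linear form $\psi$ on $A_g(V)$ with $\psi(xy)=\psi(y\,h(x))$.

If $h$ moves the block with identity $e$, then $\psi(y)=\psi(ey)=\psi(y\,h(e))=0$ for $y$ in that block. If $h$ fixes the block $\End M(0)$, it acts there as conjugation by $\phi$. Then $\psi(xy\phi^{-1})=\psi(yx\phi^{-1})$, so $y\mapsto\psi(y\phi^{-1})$ is a multiple of the matrix trace. Hence the forms $\psi$ make up a space of dimension at most $m$, and Theorem \ref{bound} gives $\dim\CC(g,h)\le m$. The $m$ independent functions of (i) are therefore a basis.

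For (iii), Proposition \ref{mod} places $Z_M|\gamma$ in $\CC((g,h)\gamma)$, and we apply (ii) to that space. The last assertion follows because there are finitely many pairs $(g,h)$ in $G$, and finitely many $M$ for each.
\end{proof}

We record the consequences for twisted sectors, which are Theorems 9.1, 10.2, 10.3 and 4 of \cite{DLM2}. Recall that $V$ is {\em holomorphic} if it is simple and rational and is its own only simple module.

\begin{coro}\label{count}
Let $V$ satisfy Condition $C_2$.

{\rm(a)} If $V$ is simple, it has a simple $g$-twisted module.

{\rm(b)} Let $V$ be rational. If $g$ and $h$ generate a cyclic group $H$, then $\dim\CC(g,h)$ is the number of simple $V$-modules stable under $H$. The number of simple $g$-twisted modules is at most the number of simple $g$-stable $V$-modules, and equality holds if $V$ is $g$-rational.

{\rm(c)} If $V$ is holomorphic, it has exactly one simple $g$-twisted module $V(g)$. If moreover $g$ and $h$ generate a cyclic group, then $Z_{V(g)}$ spans $\CC(g,h)$, and $Z_{V(g)}|\gamma$ is a constant multiple of the trace function of $V(g^ah^c)$ for the pair $(g,h)\gamma$.
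\end{coro}

\begin{proof}
(a) By Theorem \ref{main}(i), $Z_V$ is a nonzero element of $\CC(1,g)$. Proposition \ref{mod} gives $\CC(g,1)\ne0$. So $A_g(V)$ is nonzero and finite-dimensional by Theorem \ref{bound}, and Theorem \ref{zhu}(d) applies.

(b) By the Euclidean algorithm there is $\gamma$ with $(g,h)\gamma=(1,k)$, where $k$ generates $H$. The first claim follows from Proposition \ref{mod} and Theorem \ref{main}(ii) for the pair $(1,k)$. For the rest, take $h=1$ and use Theorem \ref{main}(i),(ii).

(c) Existence and uniqueness follow from (a) and (b). Uniqueness makes $V(g)$ stable under $h$. By (b), the spaces $\CC(g,h)$ and $\CC((g,h)\gamma)$ have dimension one, so each is spanned by its nonzero trace function.
\end{proof}

\section{Rationality of central charge and conformal weights}

The following statement contains Theorems 11.1--11.3 of \cite{DLM2} and needs no rationality hypothesis; for $g=1$ see also \cite{M}. The use of automorphisms of $\C$ is due to Anderson and Moore \cite{AM}. We apply them to $V$ itself rather than to a differential equation.

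\begin{thm}
If $V$ satisfies Condition $C_2$, then $c_V$ is rational, and so is the conformal weight of every simple $g$-twisted module.
\end{thm}

\begin{proof}
Call a meromorphic function $f$ on $\HH$ {\em tame} if the functions $f(\gamma\tau)$, $\gamma\in\Gamma$, generate a field of finite transcendence degree over $\C$. A quotient of tame functions is tame.

Let $M$ be a $g$-twisted module of the form \eqref{grading}, put $\alpha=\rho-c_V/24$, and consider its character
$$f(\tau)=q^\alpha\sum_{n\ge0}\dim M_{\rho+n/T}\;q^{n/T}.$$
By Theorem \ref{trace} and Proposition \ref{mod}, each $f(\gamma\tau)$ equals $S(\vac,\tau)$ for some $S$ in one of the finitely many spaces $\CC(g^a,g^b)$. These are finite-dimensional by Theorem \ref{bound}, so $f$ is tame.

Let $\sigma$ be a field automorphism of $\C$, and redefine scalar multiplication on $V$ and $M$ by letting $x\in\C$ act as $\sigma^{-1}(x)$. The Jacobi identities have rational coefficients. We therefore obtain a vertex operator algebra of central charge $\sigma(c_V)$ which satisfies Condition $C_2$, and a module twisted by a power of $g$. This module has weights $\sigma(\rho)+n/T$, with unchanged multiplicities. Its character is $q^\beta f$, where $\beta=\sigma(\alpha)-\alpha$, and is again tame. Hence $q^\beta$ is tame.

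The translates of $q^\beta$ include $\exp(-2\pi i\beta/(\tau+k))$ for all $k\in\Z$. If $\beta\ne0$, each of these has an essential singularity at a point where all the others are holomorphic. They are then algebraically independent, since a function algebraic over the meromorphic germs at a point grows there at most like a power. This contradicts tameness, so $\beta=0$. Thus $\alpha$ is fixed by every $\sigma$, and $\alpha\in\Q$. Taking $g=1$ and $M=V$ gives $c_V\in\Q$, and then $\rho\in\Q$ for every $M$.
\end{proof}

\end{document}
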